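\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The size of the support for infinite-dimensional SDEs]{The size of the support for infinite-dimensional SDEs with H\"older continuous coefficients}
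\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Ortgiese proved that non-negative solutions of $dX=\cL X\,dt+X^\gamma dB$ on $\Z^d$ with $\gamma<1/2$ have finite support at almost every time. We determine the size of this support. Let $G(t)$ be the expected time that two independent walks with generator $\cL$ spend together up to time $t$. For every summable initial state and every $t>0$, the expected number of occupied sites is at most $C\|X_0\|_1G(t)^{-1/(2-2\gamma)}$. Unless the initial mass is large enough to make survival likely, this bound is sharp, and given survival the number of occupied sites is of order $t/G(t)$. The constants depend only on $\gamma$, and the walk is arbitrary.

If the walk is not confined to a line, we also show that the number of occupied sites divided by $t/G(t)$ has an exponential limit law given survival. When $G$ is unbounded, the mean of this law depends only on $\gamma$.
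\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the noise in a spatial stochastic model is strong enough near zero, it removes small amounts of mass faster than migration can replace them, and the solution lives on a bounded set. This paper asks how large that set is for systems of stochastic differential equations (SDEs) such as
\begin{equation}\label{eq:model}
dX_t(i)=\cL X_t(i)\,dt+X_t(i)^\gamma\,dB_t(i),\qquad i\in\Z^d.
\end{equation}
Here $\cL$ generates a continuous-time random walk and the $B(i)$ are independent Brownian motions.

The subject began in the continuum. Non-negative solutions of $\partial_tu=\frac12\Delta u+u^\gamma\dot W$ on $\R$ keep a compact support when $\gamma<1$ \cite{MP92,K97}. Han, Kim and Yi \cite{HKY} recently showed, under a uniqueness hypothesis, that a non-compact support can also become compact instantly. A spatial motion with jumps changes the picture. At $\gamma=1/2$ the solution is a superprocess, and at a fixed time before extinction it charges every region that the motion can reach \cite{EP91}.

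Hughes and Ortgiese \cite{HO} discovered that compactness returns below $\gamma=1/2$. Their main theorem, which covers more general equations than \eqref{eq:model}, says that if $X_0$ has finite support, then a.s.\ so does $X_t$ for Lebesgue-almost every $t$. They also showed, for the nearest-neighbour walk, that exceptional times do occur. Their theorem is qualitative, and it says nothing about any given time.

We replace it by two-sided estimates that hold at every time. Let $N_t=|\supp X_t|$, and let $G(t)$ be the expected time that two independent copies of the walk, with a common starting point, spend together up to time $t$. If $\|X_0\|_1$ does not exceed the scale of mass needed to survive until time $t$, we prove that
\begin{equation}\label{eq:informal}
\E N_t\asymp\frac{\|X_0\|_1}{G(t)^{1/(2-2\gamma)}},\qquad\text{and}\qquad N_t\asymp\frac t{G(t)}\quad\text{given }X_t\ne0 .
\end{equation}
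The upper bound on $\E N_t$ holds for all summable $X_0$. The constants do not depend on the dimension, the walk, the time or the initial state. Note that $t/G(t)$ is the order of the expected range of the symmetrized walk, and does not involve $\gamma$. For every walk that is not confined to a line we also find the limit law of $N_t$.

The closest results of this kind that we know concern particle systems with nearest-neighbour motion. Bramson and Griffeath \cite{BG80} obtained the size of a surviving cluster of the voter model. For critical branching random walk, Lalley and Zheng \cite{LZ} proved an exponential limit law for the number of occupied sites when $d\ge3$, and found the order $n/\log n$ when $d=2$. Their proofs use duality or the branching property, and we have neither for \eqref{eq:model}. Finite-time extinction for \eqref{eq:model} with $\gamma\in[1/2,1)$ was proved by Mueller and Perkins \cite{MP00}.

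\section{Main results}

Let $\ell^1_+$ be the set of non-negative summable functions on $\Z^d$. Fix any $q\in\ell^1_+$ with $q(0)=0$, and put $\cL z(i)=\sum_jq(i-j)(z(j)-z(i))$. As in \cite{HO}, we study
\begin{equation}\label{eq:sde}
dX_t(i)=\cL X_t(i)\,dt+f(X_t(i))\,dt+\sigma(X_t(i))\,dB_t(i),\qquad i\in\Z^d.
\end{equation}
A \emph{solution} is a weak solution with continuous paths in $\ell^1_+$ and a deterministic initial state $x$. We write $m=\|x\|_1$, $M_t=\|X_t\|_1$ and $N_t=|\supp X_t|$. Throughout,
\[
\gamma\in(0,\tfrac12),\qquad a=2\gamma,\qquad \rho=\frac1{2-2\gamma}\in(\tfrac12,1).
\]

Let $p_t$ be the law at time $t$ of the walk that starts at $0$ and makes a jump $j$ at rate $q(j)$. Set
\[
g(t)=\sum_ip_t(i)^2,\qquad G(t)=\int_0^tg(r)\,dr .
\]
Our sharpest results are for $f=0$ and $\sigma^2=w$, with $w$ as follows.

\begin{assumption}\label{A1}
The function $w:\R_+\to\R_+$ is continuous, concave and not identically zero, $w(0)=0$, and $w(u)/u^{2\gamma}$ is non-increasing.
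\end{assumption}

Examples are $u^{2\gamma}$ and $(u\wedge1)^{2\gamma}$. For $t>0$, define $h(t)>0$ and $\mu(t)$ by
\begin{equation}\label{eq:hmu}
h(t)^2=G(t)\,w(h(t)),\qquad \mu(t)=\frac{t\,h(t)}{G(t)} .
\end{equation}
For $w(u)=u^{2\gamma}$ we have $h=G^\rho$. One may think of $h(t)$ as the mass at a typical occupied site. We will see in Proposition~\ref{prop:surv} that $\mu(t)$ is the mass needed to survive until time $t$. It tends to infinity with $t$.

\begin{theorem}\label{thm:main}
Let $f=0$ and $\sigma^2=w$, where $w$ satisfies Assumption~\ref{A1}. There is a constant $C$, depending only on $\gamma$, such that the following hold for every solution with $m>0$ and every $t>0$.

\textup{(a)} We have
\[
\frac m{4h(t)+m\,g(t)}\le\E N_t\le\frac{Cm}{h(t)} .
\]

\textup{(b)} If $m\le\mu(t)$, then $\E N_t\ge m/(5h(t))$ and
\[
\frac1C\,\frac t{G(t)}\le\E[N_t\mid X_t\ne0]\le C\,\frac t{G(t)} .
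\]

\textup{(c)} For each $\eps>0$ there is $K$, depending only on $\gamma$ and $\eps$, such that if $m\le\mu(t)$, then
\[
\bP\Big(\frac1K\,\frac t{G(t)}\le N_t\le K\frac t{G(t)}\;\Big|\;X_t\ne0\Big)\ge1-\eps .
\]
\end{theorem}

For \eqref{eq:model} with the nearest-neighbour walk, this gives the following orders as $t\to\infty$.
\[
\begin{array}{l|ccc}
 & d=1 & d=2 & d\ge3\\ \hline
\E N_t & t^{-\rho/2} & (\log t)^{-\rho} & 1\\
N_t\text{ given }X_t\neq0 & \sqrt t & t/\log t & t
\end{array}
\]
By \cite{EP91}, the theorem fails at $\gamma=1/2$. Its proof also covers coefficients as general as those of \cite{HO}.

\begin{assumption}\label{A2}
The function $f$ is Lipschitz with constant $L$, and $f(0)=0$. The function $\sigma$ is continuous, positive on $(0,\infty)$ and zero at $0$, and $\liminf_{u\downarrow0}\sigma(u)/u^\gamma>0$.
\end{assumption}

\begin{corollary}\label{cor}
Under Assumption~\ref{A2}, every solution satisfies $\bP(N_t<\infty)=1$ for every $t>0$. Suppose in addition that $K^{-1}w\le\sigma^2\le Kw$, with $w$ as in Assumption~\ref{A1}. Then the bounds in Theorem~\ref{thm:main}\textup{(a)} and \textup{(b)} hold up to factors that depend only on $\gamma$, $K$ and $Lt$.
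\end{corollary}

By Fubini's theorem, the first statement contains the main theorem of \cite{HO}, and it does not require $x$ to have finite support.

Our second theorem applies when $G$ is slowly varying at infinity, or equivalently when $tg(t)/G(t)\to0$. This is so if $G(\infty)<\infty$. It is also so whenever the support of $q$ contains two linearly independent vectors, because then $g(t)=O(1/t)$. No moment or symmetry condition is needed.

\begin{theorem}\label{thm:limit}
In the setting of Theorem~\ref{thm:main}, suppose that $G$ is slowly varying, and fix $x\ne0$.

\textup{(a)} Conditionally on $X_t\ne0$, the variable $N_t/\E[N_t\mid X_t\neq0]$ converges in law, as $t\to\infty$, to an exponential variable with mean one.

\textup{(b)} If $G(\infty)<\infty$ or $w(u)=u^{2\gamma}$, then $\E[N_t\mid X_t\ne0]\sim c\,t/G(t)$ for a constant $c\in(0,\infty)$ that does not depend on $x$.

\textup{(c)} If $G(\infty)=\infty$ and $w(u)=u^{2\gamma}$, then $c$ depends only on $\gamma$:
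\[
c=\frac{\psi'(0)}{2\Theta(\infty)},\qquad\text{where}\quad \Theta(y)=\int_0^y\exp\Big(-2\rho\int_0^z\frac{r\,dr}{\psi(r)}\Big)dz
\]
and $\psi$ is the solution of $\frac12\psi\psi''=\rho(a\psi-y\psi')$ constructed in Lemma~\ref{lem:profile}.
\end{theorem}

We do not obtain a limit law for the remaining walks, such as the nearest-neighbour walk on $\Z$. For them, Theorem~\ref{thm:main} gives the order of $N_t$.

We now outline the proof. The basic tool is the comparison method of Cox, Fleischmann and Greven \cite{CFG}, by which less noise gives larger expectations of directionally concave functionals. We prove a version for arbitrary weak solutions. As a by-product, solutions are unique in law when $f=0$ and $\sigma^2$ is concave, a question raised in \cite{HO}.

The main step is the upper bound in Theorem~\ref{thm:main}(a). Let $\Phi(t)$ be the best constant in $\E N_t\le\Phi(t)m$. We replace the noise during an initial period by a smaller Wright--Fisher noise, which gathers most of the mass into clusters of height $h(s)$. We count the sites of these clusters directly. Mass that leaks out of them at a time $r$ before the end is charged $\Phi(r)$ per unit, and the leak is controlled by a Dirichlet form. The result is
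\[
\Phi(T+s)\le\frac4{h(s)}+C\,\frac{G(s)}{G(T)}\cdot\frac1s\int_0^s\Phi(r)\,dr .
\]
This recursion closes because $\rho<1$, that is, because $\gamma<1/2$. For Theorem~\ref{thm:limit} we show that $N_t$ is asymptotically proportional to $M_t$. The constant in part (c) comes from the equation $\partial_\tau J=\frac12JJ''$, which Dunlap and Gu \cite{DG} and Dunlap and Graham \cite{DGr} found for the two-dimensional stochastic heat equation with Lipschitz coefficients.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{s:prel} proves the comparison result and its first consequences.
\item Section~\ref{s:mean} bounds the expected number of occupied sites.
\item Section~\ref{s:mass} studies the total mass and its survival.
\item Section~\ref{s:slow} proves a law of large numbers when $G$ is slowly varying.
\item Section~\ref{s:const} identifies the constants in the recurrent case.
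\item Section~\ref{s:proofs} deduces the results stated above.
\end{itemize}

\section{Preliminaries}\label{s:prel}

\subsection{The random walk}
Write $P_tz=e^{t\cL}z=p_t*z$, let $P_t^*$ be its adjoint, and put $\cE(z)=\sum_{i,j}q(i-j)(z(i)-z(j))^2$. Let $\lambda(\vartheta)=2\sum_jq(j)(1-\cos j\cdot\vartheta)$. Then $|\hat p_t|^2=e^{-t\lambda}$. With the normalized measure on the torus,
\begin{equation}\label{eq:fourier}
\|P_tz\|_2^2=\int e^{-t\lambda}|\hat z|^2,\qquad \cE(z)=\int\lambda|\hat z|^2 .
\end{equation}
Hence $g$ is positive, non-increasing and convex, $tg(t)\le G(t)$, $\cE(p_t)=-g'(t)$ and $\cE(P_tz)\le\cE(z)$. The Cauchy--Schwarz inequality gives $\|p_t\|_\infty\le g(t/2)$.

Under Assumption~\ref{A1} we have $w(u)\le w(ku)\le k^aw(u)$ for $k\ge1$. So for $0<s\le t$,
\begin{equation}\label{eq:scales}
\Big(\frac{G(t)}{G(s)}\Big)^{1/2}\le\frac{h(t)}{h(s)}\le\Big(\frac{G(t)}{G(s)}\Big)^\rho\le\Big(\frac ts\Big)^\rho,\qquad
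\Big(\frac ts\Big)^{1/2}\le\frac{\mu(t)}{\mu(s)}\le\frac ts .
\end{equation}

\subsection{A class of processes}
\begin{definition}
An \emph{$\cL$-process} with drift $b$ and variance $v$ is a continuous adapted $\ell^1_+$-valued process $X$, with $X_0=x$ deterministic, such that
\[
dX_t(i)=(\cL X_t(i)+b_t(i))\,dt+d\cM_t(i).
\]
Here $|b_t(i)|\le C X_t(i)$ for some constant $C$, and the $\cM(i)$ are pairwise orthogonal continuous local martingales with $d\langle\cM(i)\rangle_t=v_t(i)\,dt$.
\end{definition}

By continuity in $\ell^1$, these equations can be summed against a bounded test function that is $C^1$ in time. Indeed, the partial sums converge locally uniformly in time, so the limit of the martingale parts is a local martingale; see also \cite[Section~3.2]{HO}. Fatou's lemma then gives $\E X_t\le e^{Ct}P_tx$, and $\E X_t\le P_tx$ if $b\le0$.

Suppose that $b=0$ and $v_t(i)\le C(1+X_t(i))$. Then
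\begin{equation}\label{eq:Z}
Z^{t,i}_r:=P_{t-r}X_r(i)=P_tx(i)+\int_0^r\sum_jp_{t-u}(i-j)\,d\cM_u(j),\qquad r\le t,
\end{equation}
is a square-integrable martingale. So $\E X_t=P_tx$, and $M$ is a martingale with $d\langle M\rangle_t=\|v_t\|_1dt$. Writing $V(r)=\E\|v_r\|_1$, we obtain from \eqref{eq:Z} that
\begin{align}
\E\|P_sX_t\|_2^2&=\|P_{s+t}x\|_2^2+\int_0^tg(s+t-r)V(r)\,dr,\label{eq:L2}\\
\E\,\cE(P_sX_t)&=\cE(P_{s+t}x)+\int_0^t|g'(s+t-r)|V(r)\,dr.\label{eq:energy}
\end{align}

Let $v:\R_+\to\R_+$ be continuous, with $v(0)=0$ and at most linear growth. For every $x\in\ell^1_+$ there is an $\cL$-process with zero drift and variance $v(X_t(i))$. To see this, solve the equations in finite boxes with zero boundary values, as in \cite{SS80}. These approximations satisfy $\E X_t\le P_tx$, and each coordinate is tight. For finite $\Lambda$, optional stopping gives
\[
\bP\Big(\sup_{r\le t}\langle X_r,\ind_{\Lambda^c}\rangle>\eps\Big)\le\frac1\eps\Big\langle x+\int_0^tq*P_rx\,dr,\ \ind_{\Lambda^c}\Big\rangle .
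\]
So the approximations are tight in $C(\R_+,\ell^1)$, and any limit point will do. If $v=0$ on $[1,\infty)$ and $x\le1$, then the approximations and their limits are bounded by $1$.

\subsection{A comparison result}
Let $\cC$ be the set of non-decreasing $F:\ell^1_+\to\R_+$ such that $F(0)=0$,
\[
[F]:=\sup_{x\ne0}F(x)/\|x\|_1<\infty,
\]
and $x\mapsto F(x+z)-F(x)$ is non-increasing for each $z\in\ell^1_+$. Such an $F$ is subadditive, and
\begin{equation}\label{eq:lip}
F(x)\le F(y)+[F]\,\|(x-y)_+\|_1 .
\end{equation}
Let $\bar\cC$ be the set of increasing limits of elements of $\cC$.

We call $\phi:\R_+\to\R_+$ a \emph{gauge} if it is concave, $\phi(0)=0$ and $\phi\not\equiv0$. A jump at $0$ is allowed. If $\phi$ is a gauge and $\kappa\ge0$ is bounded, then $\phi(\langle x,\kappa\rangle)$ and $F_\phi(x):=\sum_i\phi(x(i))$ belong to $\bar\cC$. In particular, so do $\ind_{\{x\ne0\}}$ and $N(x):=|\supp x|$.

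\begin{proposition}\label{prop:comp}
Let $w$ be a continuous gauge and let $t>0$.

\textup{(a)} Let $X$ and $X'$ be $\cL$-processes started from $x$, let $\tau\le\infty$ be a stopping time for $X$, and let $\eta_0\ge0$. Suppose that on $[0,t]$,
\[
b\le0\le b',\qquad v_r(i)\ge w(X_r(i))\ \text{ for }r<\tau,\qquad v'_r(i)\le w(X'_r(i)+\eta_0).
\]
If $F\in\cC$ depends on only $n$ coordinates, then
\[
\E[F(X_t);\tau>t]\le\E F(X'_t)+n\eta_0[F].
\]
If $\eta_0=0$, then $\E[F(X_t);\tau>t]\le\E F(X'_t)$ for all $F\in\bar\cC$.

\textup{(b)} The $\cL$-process with zero drift and variance $w(X)$ is unique in law and Markov. Its semigroup $Q_t$ preserves $\cC$ and $\bar\cC$, and $[Q_tF]\le[F]$.

\textup{(c)} For this process, $F\in\cC$ and $s\le t$, if $\int_0^tV<\infty$ then
\[
\E\big[(F(X_t)-Q_sF(X_{t-s}))^2\big]\le\int_0^s[Q_rF]^2\,V(t-r)\,dr .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a smooth system.} This step follows the idea of \cite{CFG}. Let $F\in\cC$ depend on the coordinates in a set $\Lambda_0$ of size $n$. Fix a finite set $\Lambda\supset\Lambda_0$, a number $\eta>0$, and a smooth probability density $\varrho$ supported in $[0,\eta]$. Extend $w$ by zero to $\R$, and put $\varsigma=\sqrt w*\varrho$ and $A=\varsigma^2$. Since $w$ is non-decreasing,
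\begin{equation}\label{eq:sandwich}
A(u)\le w(u)\le A(u+\eta).
\end{equation}
Each derivative of $\varsigma$ is bounded by a multiple of $\sqrt{w(u)}-\sqrt{w(u-\eta)}$, and $w(u)-w(u-\eta)\le w(\eta)$. Hence all derivatives of $\varsigma$ and of $A$ are bounded.

For $y\in\R^\Lambda$ put $\tilde F(y)=\int F((y+z)_+)\prod_{j\in\Lambda_0}\varrho(z_j)\,dz$. This function is smooth with bounded derivatives. On $\R_+^\Lambda$ it satisfies $F\le\tilde F\le F+n\eta[F]$, $0\le\partial_j\tilde F\le[F]$ and $\partial_j\partial_k\tilde F\le0$.

Let $\cL_{ij}$ be the matrix entries of $\cL$, and let $Y$ solve
\[
dY(i)=\sum_{j\in\Lambda}\cL_{ij}Y(j)\,dt+\varsigma(Y(i))\,dB(i),\qquad i\in\Lambda .
\]
Denote its generator by $\cG$, and set $U(t,y)=\E_y\tilde F(Y_t)$. By smoothness of the stochastic flow, $U$ is smooth, its spatial derivatives are bounded on bounded time intervals, and $\partial_tU=\cG U$. We write $U_j=\partial_jU$ and $U_{jk}=\partial_j\partial_kU$. Differentiation gives
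\begin{align*}
\partial_tU_j&=\big(\cG+\tfrac12A'(y_j)\partial_j\big)U_j+\sum_{i\in\Lambda}\cL_{ij}U_i,\\
\partial_tU_{jk}&=\big(\cG+\tfrac12A'(y_j)\partial_j+\tfrac12A'(y_k)\partial_k\big)U_{jk}+\sum_{i\in\Lambda}(\cL_{ij}U_{ik}+\cL_{ik}U_{ji})+\tfrac12\ind_{\{j=k\}}A''(y_j)U_{jk}.
\end{align*}
Apart from the last term, which is a bounded potential, these are backward equations of Markov processes. The indices perform random walks killed outside $\Lambda$, and $Y$ has an extra drift $\frac12A'$ at each of their positions. Since $\varsigma$ and $A'$ vanish on $(-\infty,0]$, the set $\R_+^\Lambda$ is invariant. The Feynman--Kac formula therefore gives
\begin{equation}\label{eq:signs}
U\ge0,\qquad0\le U_j\le[F],\qquad U_{jk}\le0\qquad\text{on }\R_+^\Lambda .
\end{equation}

\emph{Step 2: proof of \textup{(a)}.} By It\^o's formula, $r\mapsto U(t-r,X_r|_\Lambda)$ has drift
\begin{equation}\label{eq:drift}
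\sum_{j\in\Lambda}U_j\,\big(q*(X_r\ind_{\Lambda^c})\big)(j)+\sum_{j\in\Lambda}\Big(U_jb_r(j)+\tfrac12U_{jj}\big(v_r(j)-A(X_r(j))\big)\Big).
\end{equation}
The first sum is non-negative. Its expected integral over $[0,t]$ is at most
\[
e_\Lambda=[F]\,\|q\|_1\int_0^t\langle P_rx,\ind_{\Lambda^c}\rangle\,dr .
\]
The second sum is non-positive before $\tau$. We stop at $\tau\wedge t$ and use Fatou's lemma to obtain the first inequality in \eqref{eq:twosided} below.

Next consider $U(t-r,X'_r|_\Lambda+\eta_0+\eta)$. We have $\sum_{j\in\Lambda}\cL_{ij}\le0$ for $i\in\Lambda$, and $v'\le A(X'+\eta_0+\eta)$ by \eqref{eq:sandwich}. So by \eqref{eq:signs} this process has non-negative drift. Its martingale part is square integrable, and its initial value is at least $U(t,x)$. Thus
\begin{equation}\label{eq:twosided}
\E[F(X_t);\tau>t]-e_\Lambda\le U(t,x)\le\E F(X'_t)+n(\eta_0+2\eta)[F].
\end{equation}
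Let $\Lambda\uparrow\Z^d$ and $\eta\downarrow0$. The extension to $\bar\cC$ follows by monotone convergence, since $F(x\ind_{\Lambda_0})\uparrow F(x)$ as $\Lambda_0\uparrow\Z^d$.

\emph{Step 3: proof of \textup{(b)} and \textup{(c)}.} Apply (a) with $F(x)=1-e^{-\langle x,\kappa\rangle}$. This shows that the law of $X_t$ is determined by $x$ and $t$. Uniqueness in law and the Markov property follow by the usual conditioning argument \cite[Theorem~4.4.2]{EK}. By \eqref{eq:twosided} with $X'=X$, we have $U(t,x)\to Q_tF(x)$. So \eqref{eq:signs} gives the rest of (b).

The non-negative part of the drift \eqref{eq:drift} has expected integral tending to zero. So does the whole drift, because $\E\tilde F(X_t)-U(t,x)\to0$. Hence the integrated drift tends to zero in $L^1$. It follows that $F(X_t)-Q_tF(x)$ is the $L^1$ limit of martingale terms with second moment at most $[F]^2\int_0^tV$. By Fatou's lemma,
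\[
\Var F(X_t)\le[F]^2\int_0^tV(r)\,dr,
\]
first for $F$ depending on finitely many coordinates and then for all $F\in\cC$. Apply this conditionally to each increment of the martingale $r\mapsto Q_{t-r}F(X_r)$ along a partition of $[t-s,t]$. Since $[Q_rF]$ is bounded and monotone, refining the partition gives (c).
\end{proof}

\subsection{Splitting the initial mass}
From now until the end of Section~\ref{s:const}, $w$ satisfies Assumption~\ref{A1} and $X$ is the process of Proposition~\ref{prop:comp}(b). For $F\in\bar\cC$, let $D_jF$ be the increasing limit of $F(\eps\delta_j)/\eps$ as $\eps\downarrow0$. Subadditivity and concavity give
\begin{equation}\label{eq:linear}
F(x)\le\sum_jx(j)D_jF,\qquad [F]=\sup_jD_jF .
\end{equation}
For a gauge $\phi$, define
\[
k^\phi_t(i)=\lim_{\eps\downarrow0}\frac1\eps\,\E_{\eps\delta_0}\phi(X_t(i)),\qquad\Phi_\phi(t)=\|k_t^\phi\|_1=[Q_tF_\phi].
\]
The function $\Phi_\phi$ is positive and non-increasing. When $\phi=\ind_{(0,\infty)}$, we write $k_t$ and $\Phi$. We also write $\beta=\Phi_w$. By \eqref{eq:linear} and the Markov property, $k_{t+s}\le p_t*k_s$.

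\begin{lemma}\label{lem:split}
\textup{(a)} For every gauge $\phi$,
\[
(1-k_t*x(i))_+\;k_t^\phi*x(i)\le\E_x\phi(X_t(i))\le k_t^\phi*x(i).
\]
\textup{(b)} Let $F(x)=\ind_{\{x\ne0\}}$, or $F(x)=1-e^{-\langle x,\kappa\rangle}$ with $\kappa\geq0$ bounded. Then
\[
1-Q_tF(x)\le\exp\Big(-\sum_jx(j)D_jQ_tF\Big).
\]
\end{lemma}

\begin{proof}
The upper bound in (a) is \eqref{eq:linear}. For the other bounds we may assume, by monotonicity, that $x$ has finite support. Cut each $x(j)\delta_j$ into $n$ equal pieces, and start independent solutions $X^l$ from all the pieces. Their sum is an $\cL$-process with variance $\sum_lw(X^l)\ge w(\sum_lX^l)$. By Proposition~\ref{prop:comp}(a), $Q_tF(x)\ge\E F(\sum_lX^l_t)$ for all $F\in\bar\cC$. For (a), use
\[
\phi\Big(\sum_lX_t^l(i)\Big)\ge\sum_l\phi(X_t^l(i))\prod_{l'\ne l}\ind_{\{X_t^{l'}(i)=0\}}
\qquad\text{and}\qquad\sum_l\bP(X^l_t(i)>0)\le k_t*x(i).
\]
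For (b), use $1-F(\sum_lX^l_t)=\prod_l(1-F(X^l_t))$. In both cases, let $n\to\infty$.
\end{proof}

\section{The expected number of occupied sites}\label{s:mean}

In this section and the next, constants depend only on $\gamma$. The main estimate of the paper is the following.

\begin{proposition}\label{prop:Phi}
For all $t>0$ we have $\Phi(t)\le C/h(t)$.
\end{proposition}

\subsection{The cost of leaking mass}
\begin{lemma}\label{lem:leak}
Let $\phi\le1$ be a gauge, let $y,z\in\ell^1_+$, and let $s,\eta>0$. Let $\chi:\R_+\to\R_+$ be a $C^2$ function that vanishes on $[0,\eta]$. Then
\[
Q_sF_\phi(y)\le\#\{i:P_sz(i)>\eta\}+\Phi_\phi(s)\,\|(y-\chi(z))_+\|_1+\tfrac12\|\chi''\|_\infty\,\cE(z)\int_0^s\Phi_\phi(r)\,dr .
\]
\end{lemma}

\begin{proof}
By monotone approximation we may assume that $\phi$ is Lipschitz, so that $\Phi_\phi$ is bounded. Let $W_t(y)$ be the supremum of $\E\,Q_tF_\phi(\xi)$ over random $\xi\in\ell^1_+$ with $\E\xi\le y$. Then $Q_tF_\phi\le W_t$, and
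\[
W_0(y)\le N(y),\qquad W_{t+\delta}(y)\le W_t(P_\delta y),\qquad W_t(y')\le W_t(y)+\Phi_\phi(t)\|(y'-y)_+\|_1 .
\]
The first bound holds because $\xi$ vanishes outside the support of $y$. The second follows from the Markov property. For the third, given $\xi$ with $\E\xi\le y'$, compare $\xi$ with $\xi\,(y\wedge y')/y'$ by means of \eqref{eq:lip}.

Put $z_r=P_rz$ and $y_r=\chi(z_r)$ for $r\le s$. The $y_r$ are supported in one finite set and are $C^1$ in $r$. The bounds above give
\[
W_{s-r}(y_r)\le W_{s-r-\delta}(y_{r+\delta})+\Phi_\phi(s-r-\delta)\,\|P_\delta y_r-y_{r+\delta}\|_1 .
\]
Summing over a partition of $[0,s]$ and letting $\delta\downarrow0$, we obtain
\[
W_s(y)\le N(y_s)+\Phi_\phi(s)\|(y-y_0)_+\|_1+\int_0^s\Phi_\phi(s-r)\,\|\cL y_r-\partial_ry_r\|_1\,dr .
\]
Finally,
\[
(\cL y_r-\partial_ry_r)(i)=\sum_jq(i-j)\big[\chi(z_r(j))-\chi(z_r(i))-\chi'(z_r(i))(z_r(j)-z_r(i))\big].
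\]
By Taylor's formula, its $\ell^1$ norm is at most $\frac12\|\chi''\|_\infty\cE(z_r)\le\frac12\|\chi''\|_\infty\cE(z)$.
\end{proof}

\subsection{Clustering under Wright--Fisher noise}
For $y\in\ell^1_+$ with $y\le1$, put
\[
R_s(y)=\langle y,1-P_s^*P_sy\rangle=\|y\|_1-\|P_sy\|_2^2\ge0 .
\]
This quantity is small when $y$ is close to the indicator of a set that the symmetrized walk is unlikely to leave in time $s$.

\begin{lemma}\label{lem:WF}
Let $s,T>0$ and $\eps\in(0,1)$. Let $Y$ be a $[0,1]$-valued $\cL$-process with zero drift, variance $Y(1-Y)/G(s)$ and $Y_0=\eps\delta_0$. Then
\[
\frac1T\int_0^T\E R_s(Y_r)\,dr\le\eps^2+4\eps\,\frac{G(s)}{G(T)} .
\]
\end{lemma}

\begin{proof}
For this process, $G(s)V(r)=\eps-\E\|Y_r\|_2^2$. By \eqref{eq:L2},
\[
\int_0^rg(r-u)V(u)\,du\le\E\|Y_r\|_2^2\le\eps .
\]
Integrating over $r\le2T$ gives $G(T)\int_0^TV\le2T\eps$. Two more applications of \eqref{eq:L2} give
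\begin{align*}
\E R_s(Y_r)&=G(s)V(r)+\E\|Y_r\|_2^2-\E\|P_sY_r\|_2^2\\
&\le G(s)V(r)+\eps^2+\int_0^r\big(g(r-u)-g(s+r-u)\big)V(u)\,du .
\end{align*}
Since $\int_0^\infty(g(u)-g(s+u))\,du\le G(s)$, the integral over $r\le T$ is at most $T\eps^2+2G(s)\int_0^TV$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Phi}}
Let $\phi(u)=1\wedge nu$. It suffices to bound $\Phi_\phi$ uniformly in $n$. Fix $s,T>0$, and put $H=h(s)$ and $\bar\Phi=s^{-1}\int_0^s\Phi_\phi$. Note that $\Phi_\phi(s)\le\bar\Phi$.

Fix a $C^2$ function $\chi_0:\R_+\to[0,1]$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. Let $y\in\ell^1_+$ with $y\le1$, and put $z=P_s^*P_sy$. Then
\[
\#\{i:P_sz(i)>\tfrac14\}\le4\|y\|_1,\qquad\|(y-\chi_0(z))_+\|_1\le\sum_iy(i)\ind_{\{z(i)<1/2\}}\le2R_s(y).
\]
Since $s\lambda e^{-2s\lambda}\le1-e^{-s\lambda}$, \eqref{eq:fourier} gives $s\,\cE(z)\le\|y\|_2^2-\|P_sy\|_2^2\le R_s(y)$. So Lemma~\ref{lem:leak} with $\chi=H\chi_0$ yields
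\begin{equation}\label{eq:dense}
Q_sF_\phi(Hy)\le4\|y\|_1+C_0H\bar\Phi\,R_s(y),
\end{equation}
where $C_0$ is an absolute constant.

Let $Y$ be as in Lemma~\ref{lem:WF}. By \eqref{eq:hmu} and concavity, the variance of $HY$ is $w(H)Y(1-Y)\le w(HY)$. We apply Proposition~\ref{prop:comp}(a) to $Q_sF_\phi\in\cC$, and then \eqref{eq:dense}, to obtain
\[
Q_{r+s}F_\phi(H\eps\delta_0)\le\E\,Q_sF_\phi(HY_r)\le4\eps+C_0H\bar\Phi\;\E R_s(Y_r).
\]
Average over $r\in[0,T]$, divide by $H\eps$ and let $\eps\downarrow0$. Since $\Phi_\phi$ is non-increasing,
\begin{equation}\label{eq:rec}
\Phi_\phi(T+s)\le\frac4{h(s)}+4C_0\,\frac{G(s)}{G(T)}\cdot\frac1s\int_0^s\Phi_\phi(r)\,dr .
\end{equation}

Fix $t_0$ and let $A=\sup_{0<t\le t_0}h(t)\Phi_\phi(t)$. This is finite because $\Phi_\phi\le n$. Let $K\ge2$. Given $t\le t_0$, take $T=t/2$ and choose $s$ with $G(s)=G(t)/K$. Since $G(T)\ge G(t)/2$, we have $s\le t/2$. By \eqref{eq:scales},
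\[
h(t)\le K^\rho h(s)\qquad\text{and}\qquad\frac1s\int_0^s\Phi_\phi(r)\,dr\le\frac A{(1-\rho)h(s)} .
\]
Hence \eqref{eq:rec} gives
\[
A\le4K^\rho+\frac{8C_0}{1-\rho}K^{\rho-1}A .
\]
As $\rho<1$, we can choose $K=K(\gamma)$ so that the last term is at most $A/2$. Then $A\le8K^\rho$ for all $n$ and $t_0$. \qed

\subsection{Moment bounds}
Any gauge satisfies $\phi(u)\le\phi(H)(\ind_{\{u>0\}}+u/H)$ for all $H>0$. So Proposition~\ref{prop:Phi} gives $\Phi_\phi(t)\le C\phi(h(t))/h(t)$. Taking $\phi=w$ and using \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:var}
\frac{V(t)}m\le\beta(t)\le\frac{C\mu(t)}t,\qquad\Var M_t\le m\int_0^t\beta(r)\,dr\le Cm\,\mu(t).
\end{equation}

\begin{lemma}\label{lem:second}
For all $t>0$ we have $\E\|X_t\|_2^2\le m^2g(t)+4m\,h(t)$.
\end{lemma}

\begin{proof}
Write $Z=Z^{t,i}$, $z=P_tx(i)$ and $H=h(t)$. By Jensen's inequality and $\|p_u\|_\infty\le g(u/2)$, we have $d\langle Z\rangle_r\le g((t-r)/2)\,w(Z_r)\,dr$. Since $w(u)\le w(H)u/H$ for $u\ge H$,
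\[
\E\int_0^t\ind_{\{Z_r\ge H\}}\,d\langle Z\rangle_r\le2G(t)\frac{w(H)}Hz=2Hz .
\]
It\^o's formula gives
\[
\E\int_0^t\ind_{\{Z_r<H\}}\,d\langle Z\rangle_r=\E(H-Z_t)_+^2-(H-z)_+^2\le2Hz .
\]
So $\E X_t(i)^2\le z^2+4Hz$. Sum over $i$, and use $\|P_tx\|_2^2\le m^2g(t)$.
\end{proof}

\section{The total mass}\label{s:mass}

\begin{proposition}\label{prop:surv}
For all $x$ and $t>0$,
\[
\frac1C\Big(1\wedge\frac m{\mu(t)}\Big)\le\bP(M_t>0)\le C\Big(1\wedge\frac m{\mu(t)}\Big).
\]
\end{proposition}

\begin{proof}
The lower bound follows from $\bP(M_t>0)\ge m^2/\E M_t^2$ and \eqref{eq:var}.

For the upper bound, let $s>0$ and $K>1$. Let $\tau$ be the minimum of $s$ and the exit time of $M$ from $(m/2,Km)$. By \eqref{eq:Z},
\[
\E\big[\|X_r\|_2^2;\,r\le\tau\big]\le\sum_i\E\big(Z^{r,i}_{r\wedge\tau}\big)^2\le m^2g(r)+\E\int_0^{r\wedge\tau}g(r-u)\,d\langle M\rangle_u .
\]
Integrating over $r\le s$ gives $\E\int_0^\tau\|X_r\|_2^2\,dr\le G(s)\,\E M_\tau^2$. Also, $G(s)w(u)\ge h(s)u-u^2$ for all $u\ge0$, by concavity and \eqref{eq:hmu}. Therefore
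\[
h(s)\,\E\int_0^\tau M_r\,dr\le G(s)\,\E\langle M\rangle_\tau+G(s)\,\E M_\tau^2\le2G(s)Km^2 .
\]
Hence $\bP(\tau=s)\le4Km/\mu(s)$. The martingale $M$ reaches $Km$ with probability at most $1/K$. Optimizing over $K$ shows that
\[
\bP(M\text{ does not hit }m/2\text{ by time }s)\le4\sqrt{m/\mu(s)} .
\]

Apply this successively, by the strong Markov property, to the masses $2^{-n}m$ and the durations $s_n=\frac t4(\frac34)^n$, $n\ge0$. These durations sum to $t$, and $\mu(s_n)\ge\mu(t)s_n/t$. So $\bP(M_t>0)\le C\sqrt{m/\mu(t)}$.

In particular, there is $c>0$ such that $\bP(M_t=0)\ge\frac12$ when $m=c\mu(t)$. Let $F(x)=\ind_{\{x\ne0\}}$. The number $D_jQ_tF$ does not depend on $j$, and Lemma~\ref{lem:split}(b) shows that it is at most $\log2/(c\mu(t))$. The upper bound now follows from \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:small}
For fixed $\gamma$, let $\omega(\eps)$ be the supremum of $\bP(M_t<\eps\mu(t)\mid M_t>0)$ over all $d$, $q$, $w$, $t$ and $x\ne0$. Then $\omega(\eps)\to0$ as $\eps\downarrow0$.
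\end{lemma}

\begin{proof}
Let $\delta\in(0,\frac12]$, $r=(1-\delta)t$ and $E=\{M_r\ge c\mu(t)\}$. By Proposition~\ref{prop:surv}, we can fix $c=c(\gamma)$ so that
\[
\E[M_r;E^c]\le c\mu(t)\,\bP(M_r>0)\le m/2 .
\]
Then $m^2/(4\E M_r^2)\le\bP(E)\le\bP(M_r>0)$. So $\bP(E)$ is comparable to $\bP(M_t>0)$. On $E$, the conditional probability of surviving until $t$ is bounded below. Hence $\bP(E\mid M_t>0)\ge c'$ for some $c'=c'(\gamma)>0$.

Let $\eps<c/2$, and condition on $X_r$. On $E$, Chebyshev's inequality and \eqref{eq:var} bound the conditional probability of $\{M_t<\eps\mu(t)\}$ by $C\mu(\delta t)/M_r\le C\sqrt\delta$. On $E^c$ we use $\mu(t)\le\mu(\delta t)/\delta$. It shows that the conditional probability of $\{0<M_t<\eps\mu(t)\}$ is at most $\omega(\eps/\delta)$ times that of $\{M_t>0\}$. Thus
\[
\omega(\eps)\le C\sqrt\delta+(1-c')\,\omega(\eps/\delta).
\]
Letting $\eps\downarrow0$ gives $c'\omega(0+)\le C\sqrt\delta$, and $\delta$ is arbitrary.
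\end{proof}

\section{The slowly varying case}\label{s:slow}

In this section $G$ is slowly varying, $x\ne0$ is fixed, and $t\to\infty$. Constants may depend on $q$, $w$, $x$ and the gauge, but not on $\eps$.

\subsection{A law of large numbers}
\begin{proposition}\label{prop:lln}
For every gauge $\phi$, the function $\Phi_\phi$ is slowly varying and
\[
\E\big|F_\phi(X_t)-\Phi_\phi(t)M_t\big|=o(\Phi_\phi(t)).
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12]$ and put $s=\eps t$.

\emph{Step 1: $Q_sF_\phi$ is almost linear.} We have $\|k_s\|_\infty\le\|p_{s/2}\|_\infty\Phi(s/2)\le Cg(s/4)/h(s/2)$. Since $tg(t)/G(t)\to0$, it follows that $\mu(t)\|k_s\|_\infty\to0$. Summing Lemma~\ref{lem:split}(a) over $i$ and using \eqref{eq:var}, we obtain
\begin{equation}\label{eq:almost}
\E\big|Q_sF_\phi(X_{t-s})-\Phi_\phi(s)M_{t-s}\big|\le\Phi_\phi(s)\,\|k_s\|_\infty\,\E M_t^2=o(1)\,\Phi_\phi(s).
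\end{equation}
The term $o(1)$ does not depend on $\phi$. In particular,
\begin{equation}\label{eq:slow}
(1-o(1))\,m\,\Phi_\phi(\eps t)\le\E F_\phi(X_t)\le m\,\Phi_\phi(t).
\end{equation}
As $\Phi_\phi$ is non-increasing, it is slowly varying.

\emph{Step 2: truncation.} Let $\eta=t^{-1/4}\le1$ and $\tilde\phi(u)=\phi(u)\wedge(\phi(\eta)u/\eta)$. Then $0\le\phi-\tilde\phi\le\phi(1)\ind_{(0,\eta)}$.

Let $\chi:\R_+\to[0,1]$ be continuous with compact support in $(0,\eta)$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(u)=\int_u^\infty2\chi/w$. Since $w(u)\ge w(1)u^a$ on $[0,1]$, we have $0\le\varphi'\le C\eta^{1-a}$. It\^o's formula for $\varphi(X_r(i))$ gives
\[
\E\int_t^{t+1}\chi(X_r(i))\,dr\le C\eta^{1-a}\Big(P_tx(i)+\int_t^{t+1}q*P_rx(i)\,dr\Big).
\]
Sum over $i$ and let $\chi\uparrow\ind_{(0,\eta)}$. A slowly varying function dominates every negative power of $t$. So by \eqref{eq:slow},
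\[
m\,\Phi_{\tilde\phi}(t)\ge\int_t^{t+1}\E F_{\tilde\phi}(X_r)\,dr\ge\int_t^{t+1}\E F_\phi(X_r)\,dr-C\eta^{1-a}=(1-o(1))\,m\,\Phi_\phi(t).
\]
Since $\Phi_{\tilde\phi}(t)\le\Phi_{\tilde\phi}(s)\le\Phi_\phi(s)$, this bound and \eqref{eq:slow} for $\tilde\phi$ give
\begin{equation}\label{eq:trunc}
\Phi_{\tilde\phi}(s)\sim\Phi_\phi(t),\qquad\E\big|F_\phi(X_t)-F_{\tilde\phi}(X_t)\big|=o(\Phi_\phi(t)).
\end{equation}

\emph{Step 3: fluctuations.} We have $\Phi_{\tilde\phi}\le\Phi_\phi\wedge(\phi(1)/\eta)$. By Proposition~\ref{prop:comp}(c), \eqref{eq:var} and Karamata's theorem, for large $t$,
\[
\E\big[(F_{\tilde\phi}(X_t)-Q_sF_{\tilde\phi}(X_{t-s}))^2\big]\le\frac{C\mu(t)}t\Big(t^{1/2}+\int_1^s\Phi_\phi(r)^2dr\Big)\le C\eps\,\mu(t)\,\Phi_\phi(t)^2 .
\]
Also $\E(M_t-M_{t-s})^2\le C\eps\,\mu(t)$. Both differences vanish unless $M_{t-s}>0$, an event of probability at most $C/\mu(t)$. By the Cauchy--Schwarz inequality, their $L^1$ norms are at most $C\sqrt\eps\,\Phi_\phi(t)$ and $C\sqrt\eps$ respectively. Together with \eqref{eq:almost} and \eqref{eq:trunc}, this gives
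\[
\E\big|F_\phi(X_t)-\Phi_\phi(t)M_t\big|\le(C\sqrt\eps+o(1))\,\Phi_\phi(t).
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The limit law of the mass}
Put $I(t)=\int_0^t\beta(r)\,dr$. Then $I(t)\le C\mu(t)$ by \eqref{eq:var}, and $I(t)\sim t\beta(t)\to\infty$ by Karamata's theorem.

\begin{proposition}\label{prop:yaglom}
We have $\bP(M_t>0)\sim2m/I(t)$. Conditionally on $M_t>0$, the variable $2M_t/I(t)$ converges in law to an exponential variable with mean one.
\end{proposition}

\begin{proof}
Fix $z>0$ and define $\theta(r)=(I(t)/z+\frac12(I(t)-I(r)))^{-1}$ for $r\le t$. Then $\theta'=\frac12\beta\theta^2$ and $\theta\le z/I(t)$. The process $e^{-\theta(r)M_r}$ has drift $\frac12\theta^2e^{-\theta M_r}(F_w(X_r)-\beta(r)M_r)$. By Proposition~\ref{prop:lln} with $\phi=w$,
\[
\big|\E e^{-\theta(t)M_t}-e^{-\theta(0)m}\big|\le\frac{z^2}{2I(t)^2}\int_0^t\E|F_w(X_r)-\beta(r)M_r|\,dr=o(1/I(t)).
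\]
Hence
\begin{equation}\label{eq:laplace}
I(t)\,\E\big[1-e^{-zM_t/I(t)}\big]\to\frac{2mz}{2+z}.
\end{equation}
Letting $z\to\infty$ gives $\liminf I(t)\bP(M_t>0)\ge2m$.

For the upper bound, let $\eps\in(0,1)$. By Proposition~\ref{prop:surv} and the Markov property, there is $K=K(\eps)$ such that
\[
\bP(M_{(1+\eps)t}>0)\le\E\big[1\wedge KM_t/I(t)\big]\le(1+K/z)\,\E\big[1-e^{-zM_t/I(t)}\big].
\]
Since $I((1+\eps)t)\sim(1+\eps)I(t)$, we obtain $\limsup I(t)\bP(M_t>0)\le2m(1+\eps)$. This proves the first claim. By \eqref{eq:laplace}, the conditional Laplace transform of $M_t/I(t)$ then tends to $2/(2+z)$, which proves the second.
\end{proof}

\section{The constants in the recurrent case}\label{s:const}

In this section $w(u)=u^a$, and $G$ is slowly varying and unbounded. We prove the following.

\begin{proposition}\label{prop:const}
As $T\to\infty$, we have $h(T)^{1-a}\beta(T)\to\psi'(0)$ and $h(T)\Phi(T)\to1/\Theta(\infty)$.
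\end{proposition}

As in \cite{DG,DGr}, we show that the martingale \eqref{eq:Z}, run on the clock $G$, is close to a one-dimensional diffusion.

\subsection{A self-similar profile}
\begin{lemma}\label{lem:profile}
There are an increasing concave function $\psi\in C^2(\R_+)$ and a constant $c_0$ such that $\psi(0)=0$, the derivatives $\psi'$ and $\psi''$ are bounded, and
\[
\tfrac12\psi\psi''=\rho(a\psi-y\psi'),\qquad\psi(y)\le y^a\le\psi(y+c_0).
\]
\end{lemma}

\begin{proof}
Consider the following system, which is autonomous in $\log y$:
\[
y\alpha'=\alpha(1-\alpha)+2\rho\nu(a-\alpha),\qquad y\nu'=\nu(2-\alpha).
\]
The point $(\alpha,\nu)=(1,0)$ is a saddle with eigenvalues $\pm1$ and unstable direction $(-\rho(1-a),1)$. So one branch of its unstable manifold enters the region $\{a<\alpha<1,\ \nu>0\}$. This region is forward invariant, and solutions in it do not blow up.

Take a solution on this branch, so that $\nu(y)\sim cy$ as $y\downarrow0$. Put $\psi=y^2/\nu$. Then $y\psi'/\psi=\alpha$ and $\psi''=2\rho(a-\alpha)$. This gives every claim except the last two inequalities.

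Since $\nu(y)/y$ is increasing, we have $(\alpha-a)'\le\frac1{4y}-2\rho c(\alpha-a)$. Hence $0<\alpha-a\le C/y$. So $\psi(y)/y^a$ increases to a finite limit. Replacing $\psi(y)$ by $k^{-2}\psi(ky)$, which is a translation in $\log y$, we can make this limit equal to $1$. Then $y^ae^{-C/y}\le\psi(y)\le y^a$, and so $\psi(y)^{1/a}\ge y-C/a$.
\end{proof}

For $\tau>0$, put $J(\tau,z)=\tau^{a\rho}\psi(z\tau^{-\rho})$. With primes denoting derivatives in $z$,
\begin{equation}\label{eq:J}
\partial_\tau J=\tfrac12JJ'',\qquad J(\tau,z)\le z^a\le J(\tau,z+c_0\tau^\rho),\qquad0\le J'\le C\tau^{(a-1)\rho},\qquad|J''|\le C/\tau .
\end{equation}

Let $\Xi$ be the non-negative solution of $d\Xi_\ell=\rho\,\Xi_\ell\,d\ell+\psi(\Xi_\ell)^{1/2}dB_\ell$ with $\Xi_0=y>0$. It is unique by the Yamada--Watanabe theorem. Its scale function is $\Theta$, and $\Theta(\infty)<\infty$ because $\psi(r)\le r^a$. Since $\psi(r)\sim\psi'(0)r$ near $0$, Feller's test shows that $0$ is accessible. Therefore
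\begin{equation}\label{eq:Xi}
\bP(\Xi_\ell\to\infty)=\frac{\Theta(y)}{\Theta(\infty)},\qquad\bP(\Xi_\ell=0\text{ for all large }\ell)=1-\frac{\Theta(y)}{\Theta(\infty)} .
\end{equation}

Fix $\eps\in(0,1)$ and put $\theta=(1+\eps)^\rho y$. The process
\[
\zeta_r=(1+\eps-r)^\rho\;\Xi_{\log((1+\eps)/(1+\eps-r))},\qquad r\in[0,1],
\]
is a martingale with $\zeta_0=\theta$ and $d\langle\zeta\rangle_r=J(1+\eps-r,\zeta_r)\,dr$. These properties determine its law.

\subsection{A diffusion approximation}
Write $\Gamma=G(T)$, and let $x(i)=\theta e^{-|i|/R}$. Here $R=R(T)$ is any number so large that
\begin{equation}\label{eq:flat}
\sum_jp_s(i-j)(x(j)-x(i))^2\le1/\Gamma\qquad\text{for all }i\text{ and all }s\le2T .
\end{equation}
Let $\xi$ be the $\cL$-process started from $x$ with zero drift and variance $J(\eps,\xi)/\Gamma$. For $r\in[0,1]$, put
\[
\zeta^T_r=P_s\xi_{T-s}(0),\qquad\text{where }G(s)=(1-r)\Gamma .
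\]

\begin{lemma}\label{lem:diff}
As $T\to\infty$, the process $\zeta^T$ converges in law to $\zeta$ in $C[0,1]$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$ and $y$. Put
\[
J_s=J(\eps+G(s)/\Gamma,\cdot),\qquad\pi_s=\frac{p_s^2}{g(s)},\qquad\kappa_s=\frac{g(s/2)}{g(s)},\qquad\delta_T=\sup_{s\le T}\frac{1+sg(s/2)}\Gamma .
\]
Then $\pi_s$ is a probability distribution with $\pi_s\le\kappa_sp_s$, and $\delta_T\to0$. Since $\E\xi_t\le\theta$, all the expectations $\E J_s(P_u\xi_t(i))$ are at most $\theta^a$. Define
\[
\Delta_{s,t}=\pi_s*J_0(\xi_t)-J_s(P_s\xi_t),\qquad\Delta(s)=\sup_{s\le t\le T}\sup_i\E|\Delta_{s,t}(i)| .
\]
Fix $s\le t\le T$ and let $Z^j_r=P_{t-r}\xi_r(j)$. By \eqref{eq:J} and It\^o's formula for $J_{t-r}(Z^j_r)$,
\begin{equation}\label{eq:ito}
J_0(\xi_t(j))=J_s(Z^j_{t-s})+\int_{t-s}^tJ'_{t-r}(Z^j_r)\,dZ^j_r+\frac1{2\Gamma}\int_0^sg(u)J''_u(Z^j_{t-u})\,\Delta_{u,t-u}(j)\,du .
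\end{equation}
We average over $j$ with the weights $\pi_s(i-j)$, and estimate the three terms, starting with the last.

For the last term, split the integral at $u=s/2$. Its $L^1$ norm is then at most $C\Gamma^{-1}\int_0^sg\Delta+C\delta_T$.

The averaged stochastic integral has second moment at most
\[
\frac C\Gamma\int_0^s\|\pi_s*p_u\|_2^2\,du\le\frac{C\kappa_s^2\,sg(s)}\Gamma\le C\kappa_s^2\delta_T .
\]

For the first term, \eqref{eq:Z} and \eqref{eq:flat} give
\begin{align*}
\E\sum_jp_s(i-j)\big(Z^j_{t-s}-P_{2s}\xi_{t-s}(i)\big)^2&\le\frac1\Gamma+\frac C\Gamma\int_0^\infty\big(g(s+u)-g(2s+u)\big)du\le C\delta_T,\\
\E\big(P_{2s}\xi_{t-s}(i)-P_s\xi_t(i)\big)^2&\le\frac C\Gamma\int_s^{2s}g(u)\,du\le C\delta_T .
\end{align*}
In the first line we used
\[
\sum_{j,k}p_s(i-j)\big(p_{s+u}(j-k)-p_{2s+u}(i-k)\big)^2=g(s+u)-g(2s+u).
\]
Since $J_s$ is Lipschitz, the average of $J_s(Z^j_{t-s})$ is within $C\kappa_s\delta_T^{1/2}$ of $J_s(P_s\xi_t(i))$ in $L^1$.

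Altogether, for large $T$,
\[
\Delta(s)\le C\kappa_s\delta_T^{1/2}+\frac C\Gamma\int_0^sg(u)\Delta(u)\,du .
\]
We have $\int_0^T\kappa_sg(s)\,ds\le2\Gamma$. So Gronwall's lemma gives $\Gamma^{-1}\int_0^Tg\Delta\le C\delta_T^{1/2}$. It follows that
\[
\E\sup_{r\le1}\Big|\langle\zeta^T\rangle_r-\int_0^rJ(1+\eps-u,\zeta^T_u)\,du\Big|\le\frac1\Gamma\int_0^{T/2}g\Delta+\frac C\Gamma\int_{T/2}^Tg\longrightarrow0 .
\]
The martingales $\zeta^T$ are continuous and bounded in $L^2$, and $\zeta_0^T\to\theta$ by \eqref{eq:flat}. So their brackets are tight, and hence so are the martingales. Every limit point is a martingale started from $\theta$ with bracket $\int_0^rJ(1+\eps-u,\cdot)\,du$, and so has the law of $\zeta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:const}}
Write $H=h(T)=\Gamma^\rho$, and start $X$ from $Hx$. Then $X/H$ has variance $(X/H)^a/\Gamma$. By \eqref{eq:J} and Proposition~\ref{prop:comp}(a), for $F\in\bar\cC$ and Lipschitz gauges $\phi$,
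\begin{equation}\label{eq:compxi}
\E F(X_t/H)\le\E F(\xi_t),\qquad\E\phi(\xi_T(0))\le\E\phi(X_T(0)/H)+c_0\eps^\rho\phi'(0).
\end{equation}
We may enlarge $R$ freely. So for each of the two summable kernels $\kappa\ge0$ used below, we can assume that $\langle x,\kappa\rangle=(1-o(1))\,\theta\|\kappa\|_1$ as $T\to\infty$.

\emph{Step 1: the limit of $H^{1-a}\beta(T)$.} By \eqref{eq:J} and \eqref{eq:compxi}, $\E(X_T(0)/H)^a$ is within $C\eps^{a\rho}$ of $\E J(\eps,\zeta^T_1)$, where $C$ depends only on $\gamma$. The process $J(1+\eps-r,\zeta_r)$ is a martingale. So Lemma~\ref{lem:diff} and uniform integrability give
\[
\E J(\eps,\zeta_1^T)\to J(1+\eps,\theta)=(1+\eps)^{a\rho}\psi(y).
\]
On the other hand, Lemma~\ref{lem:split}(a) and Proposition~\ref{prop:Phi} give
\[
(1-C\theta-o(1))\,\theta H^{1-a}\beta(T)\le\E(X_T(0)/H)^a\le\theta H^{1-a}\beta(T).
\]
Let $T\to\infty$, then $\eps\downarrow0$, and then $y\downarrow0$. This shows that $H^{1-a}\beta(T)\to\psi'(0)$.

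\emph{Step 2: the lower bound on $H\Phi(T)$.} Use \eqref{eq:compxi} with $\phi(u)=1\wedge(u/(K\eps^\rho))$ to obtain
\[
\theta H\Phi(T)\ge\bP(X_T(0)>0)\ge\E\phi(\zeta_1^T)-\frac{c_0}K\longrightarrow\E\Big[1\wedge\frac{\Xi_{\log(1+1/\eps)}}K\Big]-\frac{c_0}K .
\]
Let $\eps\downarrow0$, then $K\to\infty$, and then $y\downarrow0$. By \eqref{eq:Xi}, and since $\Theta'(0)=1$, we get $\liminf H\Phi(T)\ge1/\Theta(\infty)$.

\emph{Step 3: the upper bound on $H\Phi(T)$.} Define $s$ by $G(2s)=\eps\Gamma$, and put $t=T-2s$. Then $h(s)\ge\eps^\rho H/2$, and $t\ge T/2$ for large $T$. Let $\delta\in(0,1)$ and $\eta=\delta H$. Define
\[
F^i(z)=1-\exp\big(-P_{2s}z(i)/(\delta\eta)\big),\qquad F=\sum_iF^i\in\cC .
\]
Choose a $C^2$ function $\chi$ that vanishes on $[0,\eta]$, with $0\le\chi''\le1/\eta$ and $0\le u-\chi(u)\le u\wedge3\eta$.

Comparison with the noiseless process gives $Q_{2s}N(z)\le Q_sN(P_sz)$. We apply Lemma~\ref{lem:leak} with both configurations equal to $P_sz$. With Proposition~\ref{prop:Phi}, this gives
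\[
Q_{2s}N(z)\le\#\{i:P_{2s}z(i)>\eta\}+\frac C{h(s)}\sum_i\big(P_sz(i)\wedge3\eta\big)+\frac{Cs}{\eta h(s)}\,\cE(P_sz).
\]
By Jensen's inequality, the middle sum does not decrease when $P_s$ is replaced by $P_{2s}$. Using $1-e^{-u}\ge u/(1+u)$, we obtain
\begin{equation}\label{eq:NF}
Q_{2s}N(z)\le(1+C\delta\eps^{-\rho})F(z)+\frac{Cs}{\delta\eps^\rho H^2}\,\cE(P_sz).
\end{equation}

For a solution started from $m\delta_0$, we bound $\E\,\cE(P_sX_t)$ by \eqref{eq:energy} and \eqref{eq:var}. Split the integral at $t/2$, and use $|g'(s+t/2)|\le2g(s)/t$. This gives
\[
\E_{m\delta_0}\cE(P_sX_t)\le m^2|g'(s+t)|+Cm\,g(s)H/\Gamma .
\]
Insert $z=X_t$ in \eqref{eq:NF}, take expectations, divide by $m$ and let $m\downarrow0$. Since $sg(s)/\Gamma\to0$,
\begin{equation}\label{eq:PhiF}
H\Phi(T)\le(1+C\delta\eps^{-\rho})\,H[Q_tF]+o(1).
\end{equation}

By translation invariance, $[Q_tF]=\sum_jD_jQ_tF^0$. So Lemma~\ref{lem:split}(b), \eqref{eq:compxi} and Lemma~\ref{lem:diff} give
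\[
(1-o(1))\,\theta H[Q_tF]\le-\log\big(1-Q_tF^0(Hx)\big)\le-\log\E e^{-\zeta^T_{1-\eps}/\delta^2}\le-\log\bP(\zeta_{1-\eps}=0)+o(1).
\]
Insert this in \eqref{eq:PhiF}. Let $T\to\infty$, then $\delta\downarrow0$, and then $\eps\downarrow0$. By \eqref{eq:Xi},
\[
\limsup_{T\to\infty}H\Phi(T)\le-\frac1y\log\Big(1-\frac{\Theta(y)}{\Theta(\infty)}\Big).
\]
The right side tends to $1/\Theta(\infty)$ as $y\downarrow0$. \qed

\section{Proof of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any solution is an $\cL$-process with zero drift and variance $w(X)$, so the results above apply to it. The upper bound in (a) is Proposition~\ref{prop:Phi}. The Cauchy--Schwarz inequality gives $m^2\le\E N_t\cdot\E\|X_t\|_2^2$, so the lower bound follows from Lemma~\ref{lem:second}.

If $m\le\mu(t)$, then $mg(t)\le h(t)$. So (b) follows from (a) and Proposition~\ref{prop:surv}, because $\mu(t)/h(t)=t/G(t)$.

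The upper bound in (c) follows from (b) and Markov's inequality. For the lower bound, Lemma~\ref{lem:second} and Proposition~\ref{prop:surv} give
\[
\E\big[\|X_t\|_2^2\mid X_t\ne0\big]\le Ch(t)\mu(t).
\]
With Lemma~\ref{lem:small}, this shows that the events $M_t\ge\delta\mu(t)$ and $\|X_t\|_2^2\le h(t)\mu(t)/\delta$ hold together with conditional probability at least $1-\omega(\delta)-C\delta$. When they do,
\[
N_t\ge M_t^2/\|X_t\|_2^2\ge\delta^3\,t/G(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The processes $X^\pm_r=e^{\pm Lr}X_r$ are $\cL$-processes with the same support as $X$. The drift of $X^-$ is non-positive, and that of $X^+$ is non-negative.

Let $R>m$, and let $\tau_R$ be the first time at which $M_r\ge R$. By Assumption~\ref{A2}, there is $c>0$ such that the variance of $X^-$ is at least $c\,(X^-)^a$ up to time $\tau_R\wedge t$. By Proposition~\ref{prop:comp}(a) and Theorem~\ref{thm:main}(a) with $w(u)=cu^a$, we have $\E[N_t;\tau_R>t]<\infty$. Since $\tau_R\to\infty$ as $R\to\infty$, the first claim follows.

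For the second claim, put $K'=Ke^{2Lt}$. On $[0,t]$, the variance of $X^-$ is at least $w(X^-)/K'$, and that of $X^+$ is at most $K'w(X^+)$. By Proposition~\ref{prop:comp}(a), both $\E N_t$ and $\bP(X_t\ne0)$ lie between their values for the equations with $f=0$ and $\sigma^2=(K')^{\pm1}w$. Multiplying $w$ by $(K')^{\pm1}$ changes $h$ and $\mu$ by a factor of at most $K'$. Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:surv} now give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Propositions~\ref{prop:lln} and~\ref{prop:yaglom},
\[
\E[N_t\mid X_t\ne0]\sim\tfrac12\Phi(t)I(t)\sim\tfrac12\,t\,\beta(t)\Phi(t),\qquad\E\big[|N_t-\Phi(t)M_t|\bigm|X_t\ne0\big]=o(\Phi(t)I(t)).
\]
So (a) follows from the limit law for $2M_t/I(t)$.

If $G(\infty)<\infty$, then $\beta\Phi$ decreases to a limit, and this limit is positive by Theorem~\ref{thm:main}(b). If $G(\infty)=\infty$ and $w(u)=u^a$, then $G=h^{2-a}$, and Proposition~\ref{prop:const} gives $G(t)\beta(t)\Phi(t)\to\psi'(0)/\Theta(\infty)$. This proves (b) and (c).
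\end{proof}

\end{document}
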